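\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Pn}{\mathcal{P}_n}

\title{A short proof of the Bernstein--von Mises theorem for\\ two-step estimation in differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter of an ordinary differential equation can be estimated by fitting a spline to noisy observations and then matching the derivative of the spline to the equation. Bhaumik and Ghosal put a Gaussian prior on the spline and gave a Bernstein--von Mises theorem, in total variation, for the induced posterior of the parameter. We give a short proof of their theorem. It consists of the implicit function theorem, one second moment bound and a change of variables in the dimension of the parameter. The only result quoted from spline theory is the classical order of approximation. The change of variables also justifies the passage from a linear expansion to total variation, which the original argument takes for granted. The proof needs three derivatives of the regression function instead of five, and allows $o(n^{1/4})$ knots instead of $o(n^{1/8})$. It applies equally to unknown variance and to correlated errors.
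\end{abstract}

\section{Introduction}

Consider noisy measurements of a curve in $\R^d$ which is modeled as a solution of
\begin{equation}\label{ode}
f'(t)=F(t,f(t),\theta),\qquad t\in[0,1].
\end{equation}
The function $F$ is given, and the object of inference is $\theta\in\Theta\subset\R^p$. Even for quadratic $F$, as in predator--prey and epidemic models, the solution is rarely explicit. Procedures that never solve \eqref{ode} are therefore attractive.

\citet{V82} proposed to smooth the data by a spline and to select the value of $\theta$ for which the spline most nearly satisfies \eqref{ode}. \citet{B08} measured the discrepancy by a weighted integral and obtained asymptotic normality at the rate $n^{-1/2}$. \citet{GK12} obtained this rate with kernel smoothers.

\citet{BG15}, abbreviated BG below, applied the second step to draws from the posterior of the spline. Their main result says that the resulting posterior of $\sqrt n(\theta-\theta_0)$ is asymptotically normal in total variation, even when the equation and the error distribution are misspecified. It is Theorem~2 of the arXiv version, to which our comments refer. The approach was carried over to Runge--Kutta projections, higher order equations and partial differential equations by \citet{BG17}, \citet{BGh} and \citet{BSG22}. General theorems for smooth functionals are due to \citet{CR15} and \citet{R26}; these concern weak convergence and the bounded Lipschitz distance.

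The proof in BG first derives supremum norm rates for the spline and its derivative, using a discretization and the variance estimates of \citet{ZW00}. It continues with posterior consistency, a term-by-term expansion of the estimating equation, eigenvalue bounds for the posterior covariance and a Kullback--Leibler computation. Together these steps show that $\sqrt n(\theta-\theta_0)$ differs by a small remainder from a nearly normal vector. For total variation something more is required: rounding a normal variable to a multiple of $1/n$ moves it by at most $1/n$, and yet moves its law to total variation distance one.

Here we give a shorter argument which includes this last step. Its basis is that the map from curves to parameters is continuously differentiable near the true curve. We freeze all of the posterior randomness except for $p$ Gaussian coordinates. After an affine normalization, the parameter is a function of these coordinates which is close to the identity together with its derivative, and the change of variables formula finishes the proof. The frozen part is shared with the normal vector used for comparison, so the covariance matrix of that vector never has to be analyzed. Pointwise variance estimates, discretization and divergences are not needed either.

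The ingredients have the following origins. Linearizing the estimating equation and integrating by parts is the method of \citet{B08}, also followed by \citet{GK12} and BG. We treat the spline fit as an orthogonal projection, as in \citet{H03}, and Lemma~\ref{spl}(a) is a basis-free form of a bound in \citet{ZSW98}. Conditioning on finite dimensional fibers is the stratification method of \citet{DLS98}. Much more general results on convergence in variation of image measures were proved by \citet{D95} and \citet{ABP99}; we prove directly the elementary case that we use.

Section 2 fixes the setting, Section 3 states the main results, and Section 4 covers unknown variance and correlated errors. The theorems are proved in Section 5 from two lemmas, which are established in Section 6.

\section{Notations, model assumption and prior specification}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix. For functions on $[0,1]$, the $L^2$ and supremum norms are $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Let $H$ be the Banach space of absolutely continuous $g:[0,1]\to\R^d$ for which $\|g\|_H=\|g\|_2+\|g'\|_2$ is finite. Note that $\|g\|_\infty\le\|g\|_H$. The relation $u_n\ll v_n$ means $u_n/v_n\to0$, and $C$ denotes constants free of $n$. The distance $\|\cdot\|_{TV}$ between two laws is the supremum over Borel sets of the absolute difference of their probabilities.

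The observations are
\[
Y_i=f_0(x_i)+\varepsilon_i\in\R^d,\qquad i=1,\dots,n.
\]
The $nd$ error coordinates are i.i.d.\ from a law $P_0$ with mean zero and finite variance $\sigma_0^2$. The true curve $f_0\in C^m([0,1])$ need not solve \eqref{ode}. The design points $x_i\in[0,1]$ are deterministic, and their empirical distribution function satisfies
\begin{equation}\label{design}
\sup_{0\le t\le1}|Q_n(t)-t|=o(k_n^{-1}).
\end{equation}

Let $N(t)$ be the column of the $k_n+m-1$ B-splines of order $m$ with interior knots $l/k_n$, $0<l<k_n$, and let $X_n$ have rows $N(x_i)^T$. Denote by $\Sn$ the space of splines $f=(N^T\beta_1,\dots,N^T\beta_d)^T$. The working model has mean $f\in\Sn$ and $N(0,\sigma^2)$ errors for a given $\sigma>0$. The prior is
\begin{equation}\label{prior}
\beta_j\stackrel{iid}{\sim}N\bigl(0,\,nk_n^{-1}(X_n^TX_n)^{-1}\bigr),\qquad j=1,\dots,d.
\end{equation}
Write $Y_{,j}\in\R^n$ for the observations on coordinate $j$, and put $\gamma_n=(1+\sigma^2k_n/n)^{-1}$. By conjugacy, the $\beta_j$ are independent under the posterior $\Pi(\cdot\mid Y)$, with
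\begin{equation}\label{post}
\beta_j\mid Y\sim N\bigl(\gamma_n(X_n^TX_n)^{-1}X_n^TY_{,j},\ \gamma_n\sigma^2(X_n^TX_n)^{-1}\bigr).
\end{equation}

Fix a continuous weight $w$ which is positive on $(0,1)$ and vanishes at $0$ and $1$. The set $\Theta$ is compact. For $g\in H$ put
\[
R_g(\eta)=\Bigl\{\int_0^1|g'(t)-F(t,g(t),\eta)|^2w(t)\,dt\Bigr\}^{1/2},\qquad
\psi(g)=\arg\min_{\eta\in\Theta}R_g(\eta),
\]
with ties broken in any measurable way. The target is $\theta_0=\psi(f_0)$, and $\theta=\psi(f)$, where $f$ is drawn from \eqref{post}. The symbols $o_P$ and $O_P$ refer to the joint law of the data and the draw, while $o_{P_0}$ refers to the data alone.

\section{Main results}

Let $D_y$ and $D_\theta$ denote differentiation in the second and third arguments of a function of $(t,y,\eta)$. Set
\begin{gather*}
a=(D_\theta F)^T,\qquad a_0(t)=a(t,f_0(t),\theta_0),\\
r_0(t)=f_0'(t)-F(t,f_0(t),\theta_0),\qquad S(t,y,\eta)=a(t,y,\eta)r_0(t).
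\end{gather*}
With the partial derivatives evaluated at $(t,f_0(t),\theta_0)$, define
\begin{gather*}
J=\int_0^1(a_0a_0^T-D_\theta S)\,w\,dt,\qquad
A=J^{-1}\bigl\{(D_yS-a_0D_yF)\,w-(a_0w)'\bigr\},\\
Lg=\int_0^1A(t)g(t)\,dt .
\end{gather*}
In the notation of BG, $L=J_{\theta_0}^{-1}\Gamma$. We use the following conditions.

\begin{enumerate}
\item[(C1)] The point $\theta_0$ is interior to $\Theta$, and $\inf_{|\eta-\theta_0|\ge\epsilon}R_{f_0}(\eta)>R_{f_0}(\theta_0)$ for each $\epsilon>0$.
\item[(C2)] $F$ is continuous on $[0,1]\times\R^d\times\Theta$. For some open ball $\Theta_0\subset\Theta$ around $\theta_0$, the derivatives $D_y^2D_\theta F$ and $D_\theta^2F$, together with the lower order derivatives $D_yF$, $D_y^2F$, $D_\theta F$ and $D_yD_\theta F$, are continuous on $[0,1]\times\R^d\times\Theta_0$.
\item[(C3)] $J$ is nonsingular, and $a_0w$ is absolutely continuous with square integrable derivative.
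\item[(C4)] $m\ge3$ and $n^{1/(2m)}\ll k_n\ll n^{1/4}$.
\end{enumerate}

\begin{theorem}\label{t1}
Under (C1)--(C4),
\[
\Delta_n(f):=\sqrt n\{\psi(f)-\theta_0-L(f-f_0)\}=o_P(1).
\]
Consequently $\Delta_n\to0$ uniformly on sets $E_n\subset\Sn$ with $\Pi(E_n^c\mid Y)=o_{P_0}(1)$.
\end{theorem}

The main theorem follows. Let $A_{,j}$ be column $j$ of $A$, and put $G_{n,j}^T=\int_0^1A_{,j}(t)N(t)^Tdt$.

\begin{theorem}\label{t2}
Suppose that (C1)--(C4) hold and that $B=\int_0^1A(t)A(t)^Tdt$ is nonsingular. Put
\[
\mu_n=\sqrt n\sum_{j=1}^dG_{n,j}^T(X_n^TX_n)^{-1}X_n^TY_{,j}-\sqrt n\,Lf_0,\qquad
\Sigma_n=n\sum_{j=1}^dG_{n,j}^T(X_n^TX_n)^{-1}G_{n,j}.
\]
Then
\[
\bigl\|\Pi\bigl(\sqrt n(\theta-\theta_0)\in\cdot\mid Y\bigr)-N(\mu_n,\sigma^2\Sigma_n)\bigr\|_{TV}=o_{P_0}(1).
\]
\end{theorem}

\begin{remark}
Conditions (C1)--(C3) are those of BG with two tacit requirements written out. Their proof uses the lower order derivatives in (C2). The requirement on $a_0w$ is what allows them to define $A$, to take inner products of its entries and to integrate by parts.
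\end{remark}

\begin{remark}
The other conditions are weaker than in BG, so Theorems~\ref{t1} and~\ref{t2} contain their Theorems 1 and 2. They require $m\ge5$ and $n^{1/(2m)}\ll k_n\ll n^{1/8}$, which excludes cubic splines. They also require every $B_j=\int_0^1A_{,j}A_{,j}^T\,dt$ to be nonsingular, whereas $B=\sum_jB_j$. The range (C4) appears in \citet{BGh} for a different projection, which does not differentiate the spline.
\end{remark}

\section{Extension}

Now let $\varepsilon_1,\dots,\varepsilon_n$ be i.i.d.\ vectors with mean zero and finite covariance matrix. Let their working distribution be $N(0,\sigma^2\Omega)$, where $\Omega$ is known and positive definite. Put
\[
\Sigma_n^*=n\sum_{j,l=1}^d\Omega_{jl}\,G_{n,j}^T(X_n^TX_n)^{-1}G_{n,l}.
\]

\begin{theorem}\label{t3}
Suppose that (C1)--(C4) hold and that $B$ is nonsingular.
\begin{enumerate}
\item[(a)] For given $\sigma$ and the prior \eqref{prior}, the conclusion of Theorem~\ref{t2} holds with $N(\mu_n,\sigma^2\Sigma_n^*)$.
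\item[(b)] Let $\sigma^2$ have an inverse gamma prior and, given $\sigma$, multiply the covariance in \eqref{prior} by $\sigma^2$. If $\varepsilon_1$ has covariance $\sigma_0^2\Omega$ with $\sigma_0>0$, then the conclusion holds with $N(\mu_n,\sigma_0^2\Sigma_n^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 4 of BG, whose centering and covariance reduce to $\mu_n$ and $\Sigma_n^*$ on multiplying out the Kronecker products. Part (b) with $\Omega=I$ is their Theorem 3, without the fourth moment assumption.
\end{remark}

\section{Proofs}

For arrays $u,v\in(\R^d)^n$, let $\langle u,v\rangle_n=n^{-1}\sum_iu_i^Tv_i$, with norm $\|\cdot\|_n$. A function enters this inner product through its values at the design points. By Lemma~\ref{spl}(a), $(\Sn,\langle\cdot,\cdot\rangle_n)$ is a Euclidean space for large $n$. Let $\Pn$ be the orthogonal projection onto it, so that $\hat f=\Pn Y$ is the least squares spline. We also use the norm
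\[
\|g\|_*=\|g\|_2+k_n^{-1}\|g'\|_2,\qquad\text{for which}\qquad\|g\|_H\le k_n\|g\|_* .
\]

Let $W$ be a standard Gaussian vector of $(\Sn,\langle\cdot,\cdot\rangle_n)$, independent of $Y$. Its $d$ coefficient vectors are independent $N(0,n(X_n^TX_n)^{-1})$. Hence a draw from \eqref{post} can be written as
\begin{equation}\label{rep}
f=\gamma_n\hat f+n^{-1/2}\tau_nW,\qquad\text{where}\quad\sqrt n(\gamma_n-1)\to0,\quad\tau_n\to\tau.
\end{equation}
Here $\tau_n=\sigma\gamma_n^{1/2}$ and $\tau=\sigma$. Put $\xi=\sqrt n(\hat f-f_0)$. The definitions give $\mu_n=L\xi$, and
\begin{equation}\label{gauss}
\mu_n+L(\tau W)\mid Y\ \sim\ N(\mu_n,\sigma^2\Sigma_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $h=f-f_0$. By \eqref{rep},
\[
\sqrt n\,h=\gamma_n\xi+\tau_nW+\sqrt n(\gamma_n-1)f_0 .
\]
Lemma~\ref{spl}(c) therefore gives
\[
\|h\|_*=O_P(\sqrt{k_n/n}),\qquad \sqrt n\,Lh=\mu_n+L(\tau W)+o_P(1)=O_P(1).
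\]
Since $k_n\ll n^{1/4}$, it follows that
\begin{equation}\label{small}
\|h\|_H=O_P(k_n^{3/2}/\sqrt n)=o_P(1),\qquad
\sqrt n\,\|h\|_2\|h\|_H=O_P(k_n^2/\sqrt n)=o_P(1).
\end{equation}
The expansion in Lemma~\ref{calc} now yields $\Delta_n(f)=o_P(1)$, and thus
\begin{equation}\label{weak}
\sqrt n(\theta-\theta_0)=\mu_n+L(\tau W)+o_P(1).
\end{equation}
For the last assertion, take $E_n=\{g\in\Sn:|\Delta_n(g)|\le\epsilon_n\}$ with $\epsilon_n\to0$ so slowly that $\E\,\Pi(E_n^c\mid Y)=P(|\Delta_n(f)|>\epsilon_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: splitting off $p$ coordinates.}
Since $L(A^Tu)=Bu$ for $u\in\R^p$, the bounded linear map $g\mapsto L(\tau g)$ takes $L^2$ onto $\R^p$. The image of the polynomials is a dense subspace of $\R^p$, and so equals $\R^p$. Choose $\R^d$-valued polynomials $v_1,\dots,v_p$ such that the matrix $M$ with columns $L(\tau v_i)$ is nonsingular. Scale them so that $\sum_i\|v_i\|_\infty^2\le1$.

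For $z\in\R^p$ let $Vz=\sum_iz_iv_i$ and $V_nz=\Pn Vz$. By Lemma~\ref{spl}(b), $V_n\to V$ as operators from $\R^p$ to $H$. The matrices $M_n$ defined by $M_nz=L(\tau V_nz)$ thus converge to $M$, and are invertible for large $n$. Moreover $\|V_nz\|_n\le\|Vz\|_\infty\le|z|$, so $I-V_nV_n^*$ is a nonnegative definite operator on $(\Sn,\langle\cdot,\cdot\rangle_n)$. We may therefore take
\[
W=W^\circ+V_nZ,\qquad W^\circ\sim N(0,I-V_nV_n^*),\quad Z\sim N(0,I_p),
\]
with $Y$, $W^\circ$ and $Z$ independent.

\emph{Step 2: the parameter as a function of $Z$.}
Freeze all variables other than $Z$, and define
\begin{gather*}
g_z=\gamma_n\hat f+n^{-1/2}\tau_n(W^\circ+V_nz),\qquad \nu_n=\mu_n+L(\tau W^\circ),\\
T_n(z)=M_n^{-1}\bigl\{\sqrt n(\psi(g_z)-\theta_0)-\nu_n\bigr\}.
\end{gather*}
Then $f=g_Z$, and the two vectors to be compared are
\begin{equation}\label{pair}
\sqrt n(\theta-\theta_0)=\nu_n+M_nT_n(Z),\qquad \mu_n+L(\tau W)=\nu_n+M_nZ .
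\end{equation}
Fix an open ball $K\subset\R^p$. As $g_z-f=n^{-1/2}\tau_nV_n(z-Z)$, we get $\sup_{z\in K}\|g_z-f_0\|_H=o_P(1)$ from \eqref{small}. By Lemma~\ref{calc}, with probability tending to one, $T_n$ is $C^1$ on $K$ and $DT_n(z)=M_n^{-1}D\psi(g_z)\tau_nV_n$. Since $D\psi$ is continuous and $M^{-1}D\psi(f_0)\tau V=I_p$,
\begin{equation}\label{close}
\sup_{z\in K}|DT_n(z)-I_p|=o_P(1),\qquad T_n(Z)-Z=o_P(1),
\end{equation}
the second relation being \eqref{weak} rewritten through \eqref{pair}.

\emph{Step 3: change of variables.}
Let $\mathcal E_n$ be an event of probability tending to one, determined by the frozen variables, on which $T_n$ is $C^1$ on $K$ with $|DT_n-I_p|\le1/2$. On $\mathcal E_n$ the map $T_n$ is one-to-one on $K$, because $|T_n(z)-T_n(z')|\ge|z-z'|/2$ there. With $\phi$ the density of $Z$, put
\[
\rho_n(z)=\min\Bigl\{1,\ \frac{\phi(T_n(z))\,|\det DT_n(z)|}{\phi(z)}\Bigr\}
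\]
if $z\in K$ and $\mathcal E_n$ occurs, and $\rho_n(z)=0$ otherwise. On $\mathcal E_n$, every Borel set $\mathcal A\subset\R^p$ satisfies
\[
\int_{\mathcal A}\phi\ \ge\ \int_{K\cap T_n^{-1}\mathcal A}\phi(T_n)\,|\det DT_n|\ \ge\ \int_{T_n^{-1}\mathcal A}\rho_n\phi\ \ge\ \int_{T_n^{-1}\mathcal A}\phi-\int_{\R^p}(1-\rho_n)\phi .
\]
Off $\mathcal E_n$, the inequality between the two ends is trivial. Given a Borel set $\mathcal B$, take $\mathcal A=M_n^{-1}(\mathcal B-\nu_n)$ and average over the frozen variables given $Y$. By \eqref{pair},
\[
\Pi\bigl(\sqrt n(\theta-\theta_0)\in\mathcal B\mid Y\bigr)-P\bigl(\mu_n+L(\tau W)\in\mathcal B\mid Y\bigr)\le\E\bigl(1-\rho_n(Z)\mid Y\bigr).
\]
The same holds for the complement of $\mathcal B$. In view of \eqref{gauss}, the right side thus bounds the total variation distance in the theorem. By \eqref{close}, $\rho_n(Z)-1_K(Z)=o_P(1)$, so the expectation of this bound tends to $P(Z\notin K)$. This is arbitrarily small for large $K$. Hence the distance tends to zero in mean, and therefore in probability.
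\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The two proofs above use the posterior only through \eqref{rep}. They hold word for word when $\gamma_n$, $\tau_n$ and $\tau$ are $d\times d$ matrices acting pointwise, with $1$ read as $I_d$ and $\tau$ fixed and invertible. The matrix $\tau_n$ may also be random, provided that $(Y,\tau_n)$ is independent of $W$ and $\tau_n\to\tau$ in probability; it is then one of the frozen variables. The approximating law is always that of $\mu_n+L(\tau W)$ given $Y$. Since $L(\Omega^{1/2}W)\sim N(0,\Sigma_n^*)$, it suffices to verify \eqref{rep} with $\tau=\sigma\Omega^{1/2}$ in (a) and $\tau=\sigma_0\Omega^{1/2}$ in (b).

Let $\lambda_n=\sigma^2k_n/n$ in (a) and $\lambda_n=k_n/n$ in (b), and put $\gamma_n=(I_d+\lambda_n\Omega)^{-1}$. Then $\sqrt n(\gamma_n-I_d)\to0$. Given $\sigma$, the posterior density at $s\in\Sn$ is proportional to $\exp\{-nq(s)/(2\sigma^2)\}$, where
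\[
q(s)=\|\Omega^{-1/2}(Y-s)\|_n^2+\lambda_n\|s\|_n^2=q(\gamma_n\hat f)+\|(\Omega\gamma_n)^{-1/2}(s-\gamma_n\hat f)\|_n^2 .
\]
The second equality completes the square, using that $\Pn$ commutes with constant matrices. Thus $f$ has the form \eqref{rep} with $\tau_n=\sigma(\Omega\gamma_n)^{1/2}$, which proves (a).

For (b), let the prior of $\sigma^2$ have shape $\kappa_1$ and scale $\kappa_2$. Integrating out $s$ shows that a posterior draw of $\sigma^2$ is $\{2\kappa_2+nq(\gamma_n\hat f)\}/\chi^2_{nd+2\kappa_1}$, with the chi-square variable independent of $(Y,W)$. Lemma~\ref{spl}(c) gives $\|\gamma_n\hat f-f_0\|_\infty=o_P(1)$. By the law of large numbers,
\[
q(\gamma_n\hat f)=\|\Omega^{-1/2}\varepsilon\|_n^2+o_P(1)=d\sigma_0^2+o_P(1).
\]
Hence $\sigma\to\sigma_0$ and $\tau_n\to\sigma_0\Omega^{1/2}$ in probability.
\end{proof}

\section{Appendix}

The first lemma is deterministic and does not involve splines.

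\begin{lemma}\label{calc}
Under (C1)--(C3), $\psi$ is continuously Fr\'echet differentiable on a neighborhood of $f_0$ in $H$, and $D\psi(f_0)=L$. Moreover, as $\|h\|_H\to0$,
\[
\psi(f_0+h)-\theta_0=(I_p+o(1))\,Lh+O(\|h\|_2\|h\|_H).
\]
\end{lemma}

\begin{proof}
For $(g,\eta)\in H\times\Theta_0$, let
\[
\Psi(g,\eta)=-\tfrac12\nabla_\eta R_g^2(\eta)=\int_0^1a(t,g,\eta)\{g'-F(t,g,\eta)\}\,w\,dt .
\]
The first derivatives of $a$ and $F$ in $(y,\eta)$ are uniformly continuous on compact sets, and $\|\cdot\|_\infty\le\|\cdot\|_H$. So both $a(\cdot,g,\eta)$ and $g'-F(\cdot,g,\eta)$ are $C^1$ maps from $H\times\Theta_0$ into $L^2$. Being a bounded bilinear function of these, $\Psi$ is $C^1$. We have $\Psi(f_0,\theta_0)=0$ by (C1), and $D_\eta\Psi(f_0,\theta_0)=-J$ by the product rule.

For $\|h\|_H\le1$, Taylor's formula in $y$ for $a$ and $F$ gives, uniformly in $t$,
\begin{multline*}
a(t,f_0+h,\theta_0)\{f_0'+h'-F(t,f_0+h,\theta_0)\}\\
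=a_0r_0+(D_yS-a_0D_yF)h+a_0h'+O(|h|^2+|h||h'|).
\end{multline*}
Integrate against $w$. The first term contributes $\Psi(f_0,\theta_0)=0$. The third contributes $-\int_0^1(a_0w)'h\,dt$, because $w(0)=w(1)=0$. With the Cauchy--Schwarz inequality for the remainder,
\begin{equation}\label{score}
\Psi(f_0+h,\theta_0)=JLh+O(\|h\|_2\|h\|_H).
\end{equation}
In particular $D_g\Psi(f_0,\theta_0)=JL$. By the implicit function theorem, for $g$ near $f_0$ the function $\Psi(g,\cdot)$ has exactly one zero in a fixed neighborhood of $\theta_0$. This zero is a $C^1$ function of $g$, with derivative $L$ at $f_0$.

To identify the zero, let $g\to f_0$ in $H$. By the triangle inequality and the uniform continuity of $F$ on compact sets, $\delta(g):=\sup_{\eta\in\Theta}|R_g(\eta)-R_{f_0}(\eta)|\to0$. Since $R_{f_0}(\psi(g))\le R_{f_0}(\theta_0)+2\delta(g)$, condition (C1) forces $\psi(g)\to\theta_0$. For $g$ near $f_0$, the minimizer $\psi(g)$ is therefore an interior critical point, and it equals the zero just found.

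Finally, integrating $D_\eta\Psi(g,\cdot)$ along the segment from $\theta_0$ to $\psi(g)$ gives
\[
0=\Psi(g,\psi(g))=\Psi(g,\theta_0)-(J+o(1))(\psi(g)-\theta_0).
\]
Together with \eqref{score}, this proves the expansion.
\end{proof}

The second lemma does not involve the differential equation. It uses the classical approximation theorem for splines (\citealp{dBF73}; see also \citealp[Chapter XII]{dB78}): for each $g\in C^m([0,1])$ there is an $s_g\in\Sn$ such that
\begin{equation}\label{jackson}
\|(g-s_g)^{(r)}\|_\infty\le C\,\|g^{(m)}\|_\infty\,k_n^{r-m},\qquad r=0,1.
\end{equation}

\begin{lemma}\label{spl}
Assume \eqref{design} and (C4), and let the $\varepsilon_i$ be i.i.d.\ vectors with mean zero and finite covariance matrix.
\begin{enumerate}
\item[(a)] For large $n$, $\|s\|_*\le C\|s\|_n$ for all $s\in\Sn$. In particular, $X_n^TX_n$ is invertible.
\item[(b)] For each $g\in C^m([0,1])$, $\|\Pn g-g\|_*=O(k_n^{-m})$.
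\item[(c)] For $U=W$ and for $U=\xi$, we have $\|U\|_*=O_P(\sqrt{k_n})$, and $\int_0^1\alpha^TU\,dt=O_P(1)$ for each fixed square integrable $\alpha:[0,1]\to\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiation is a bounded operator on the finite dimensional space of polynomials of degree below $m$, with the norm of $L^2[0,1]$. Rescaling to each knot interval and summing gives $\|s'\|_2\le Ck_n\|s\|_2$. Integration by parts and \eqref{design} then give, uniformly in $s$,
\[
\bigl|\,\|s\|_n^2-\|s\|_2^2\,\bigr|=\Bigl|2\int_0^1(Q_n(t)-t)\,s^Ts'\,dt\Bigr|\le o(k_n^{-1})\|s\|_2\|s'\|_2\le o(1)\|s\|_2^2 .
\]
Hence $\|s\|_*\le C\|s\|_2\le 2C\|s\|_n$ for large $n$.

(b) We have $\Pn g-g=\Pn(g-s_g)-(g-s_g)$. By (a), $\|\Pn(g-s_g)\|_*\le C\|g-s_g\|_n\le C\|g-s_g\|_\infty$. Now apply \eqref{jackson} to both terms.

(c) We have $\xi=\sqrt n\,\Pn\varepsilon+\sqrt n(\Pn f_0-f_0)$, and by (b) the last term has $\|\cdot\|_*$-norm $O(\sqrt n\,k_n^{-m})=o(1)$. So it suffices to treat $U=W$ and $U=\sqrt n\,\Pn\varepsilon$. Both lie in $\Sn$ and satisfy
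\begin{equation}\label{moment}
\E\langle U,s\rangle_n^2\le C\|s\|_n^2,\qquad s\in\Sn .
\end{equation}
Indeed, $\langle W,s\rangle_n\sim N(0,\|s\|_n^2)$, while $\langle\sqrt n\,\Pn\varepsilon,s\rangle_n=n^{-1/2}\sum_i\varepsilon_i^Ts(x_i)$ is a sum of independent centered terms. Summing \eqref{moment} over an orthonormal basis gives $\E\|U\|_n^2\le Cd(k_n+m-1)$, and the first claim follows from (a).

Again by (a), the functional $s\mapsto\int_0^1\alpha^Ts\,dt$ has norm at most $C\|\alpha\|_2$ on $(\Sn,\|\cdot\|_n)$. It therefore equals $\langle\cdot,u\rangle_n$ for some $u\in\Sn$ with $\|u\|_n\le C\|\alpha\|_2$. Taking $s=u$ in \eqref{moment} proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aleksandrova et~al.(1999)]{ABP99}
Aleksandrova, D.~E., Bogachev, V.~I. and Pilipenko, A.~Yu. (1999). On the convergence of induced measures in variation. \emph{Sb. Math.} 190, 1229--1245.

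\bibitem[Bhaumik and Ghosal(2015a)]{BG15}
Bhaumik, P. and Ghosal, S. (2015a). Bayesian two-step estimation in differential equation models. \emph{Electron. J. Statist.} 9, 3124--3154. arXiv:1411.0793.

\bibitem[Bhaumik and Ghosal(2015b)]{BGh}
Bhaumik, P. and Ghosal, S. (2015b). Bayesian inference for higher order ordinary differential equation models. arXiv:1505.04242.

\bibitem[Bhaumik and Ghosal(2017)]{BG17}
Bhaumik, P. and Ghosal, S. (2017). Efficient Bayesian estimation and uncertainty quantification in ordinary differential equation models. \emph{Bernoulli} 23, 3537--3570.

\bibitem[Bhaumik et~al.(2022)]{BSG22}
Bhaumik, P., Shi, W. and Ghosal, S. (2022). Two-step Bayesian methods for generalized regression driven by partial differential equations. \emph{Bernoulli} 28, 1625--1647.

\bibitem[Brunel(2008)]{B08}
Brunel, N.~J.-B. (2008). Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Statist.} 2, 1242--1267.

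\bibitem[Castillo and Rousseau(2015)]{CR15}
Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43, 2353--2383.

\bibitem[Davydov(1995)]{D95}
Davydov, Yu.~A. (1995). Convergence on variation of one-dimensional image-measures. \emph{J. Math. Sci.} 75, 1903--1909.

\bibitem[Davydov et~al.(1998)]{DLS98}
Davydov, Yu.~A., Lifshits, M.~A. and Smorodina, N.~V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

\bibitem[de~Boor(1978)]{dB78}
de Boor, C. (1978). \emph{A Practical Guide to Splines}. Springer.

\bibitem[de~Boor and Fix(1973)]{dBF73}
de Boor, C. and Fix, G.~J. (1973). Spline approximation by quasiinterpolants. \emph{J. Approx. Theory} 8, 19--45.

\bibitem[Gugushvili and Klaassen(2012)]{GK12}
Gugushvili, S. and Klaassen, C.~A.~J. (2012). $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli} 18, 1061--1098.

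\bibitem[Huang(2003)]{H03}
Huang, J.~Z. (2003). Local asymptotics for polynomial spline regression. \emph{Ann. Statist.} 31, 1600--1635.

\bibitem[Rosa(2026)]{R26}
Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem[Varah(1982)]{V82}
Varah, J.~M. (1982). A spline least squares method for numerical parameter estimation in differential equations. \emph{SIAM J. Sci. Statist. Comput.} 3, 28--46.

\bibitem[Zhou et~al.(1998)]{ZSW98}
Zhou, S., Shen, X. and Wolfe, D.~A. (1998). Local asymptotics for regression splines and confidence regions. \emph{Ann. Statist.} 26, 1760--1782.

\bibitem[Zhou and Wolfe(2000)]{ZW00}
Zhou, S. and Wolfe, D.~A. (2000). On derivative estimation in spline regression. \emph{Statist. Sinica} 10, 93--108.

\end{thebibliography}

\end{document}
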